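\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\arc}{Arc}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}

\title[Wronskians and the arcs of fat points]{Wronskians and Poincar\'e-type series\\ for the arcs of fat points}
\author{Claude}
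\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ait El Manssour and Pogudin proved that Wronskians span the Macaulay inverse system of the arc scheme of a double point. We show that, for the fat point defined by the $(r+1)$-st power of the maximal ideal, this inverse system is spanned by the products of $r$ Wronskians. This is a case of a theorem on a larger class of monomial ideals, in which Wronskians are attached to chordal graphs.

We then prove that, for every fat point of multiplicity $m$, the truncation of the arc scheme at order $h$ has multiplicity at most $m^{h+1}$, with equality throughout our class. In general the generating series of these multiplicities need not be rational: we construct a fat point, defined by quadratic monomials, for which it is not even D-finite.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, $\bx=(x_1,\ldots,x_n)$, and $\mm=\langle\bx\rangle\subset k[\bx]$. By a \emph{fat point} we mean the scheme defined by an $\mm$-primary ideal $I$. Its multiplicity is $m=\dim k[\bx]/I$. The arc scheme of a fat point is defined by an ideal $I^{\arc}$ in the ring $k[\bx^{(\infty)}]$ of polynomials in the formal derivatives of $\bx$. This scheme has a single point, so all the information lies in its nilpotent structure.

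We study this structure through two invariants. The first is the Macaulay inverse system $(I^{\arc})^\perp$, the space of polynomials annihilated by $I^{\arc}$ acting by differentiation. The second is the Poincar\'e-type series
\[
D_I(t):=\sum_{h=0}^\infty \dim\Bigl(k[\bx^{(\leqslant h)}]/(I^{\arc}\cap k[\bx^{(\leqslant h)}])\Bigr)t^h .
\]
It was introduced by Ait El Manssour and Pogudin~\cite{AP24} as a nonreduced counterpart of the geometric motivic Poincar\'e series, which is rational by a theorem of Denef and Loeser~\cite{DL}. They proved that $D_I(t)=m/(1-mt)$ if $n=1$ (this can also be deduced from~\cite{FF}) and carried out experiments for other fat points. In~\cite{AP25} they treated the double point $I=\mm^2$ for all $n$. They showed that its inverse system is spanned by Wronskians and, using the Schmidt--Kolchin conjecture proved by Etesse~\cite{Et}, obtained the same formula for $D_I(t)$.

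Our first result extends the main theorem of~\cite{AP25} to all powers of $\mm$:
\begin{quote}
\emph{The inverse system of the arcs of the fat point $\mm^{r+1}$ is spanned by the products of $r$ Wronskians.}
\end{quote}
We prove it for a larger class of monomial ideals, which we call \emph{tower ideals}, with Wronskians of chordal graphs in place of products of Wronskians. The same argument gives $D_I(t)=m/(1-mt)$ for every tower ideal, without using~\cite{Et}.

For an arbitrary fat point, we prove that $m/(1-mt)$ is a coefficientwise upper bound for $D_I(t)$. All these results, together with the Denef--Loeser theorem, suggest that $D_I(t)$ should always be rational. We disprove this:
\begin{quote}
\emph{There is a fat point, defined by quadratic monomials in $18$ variables, whose Poincar\'e-type series satisfies no nonzero linear differential equation with polynomial coefficients.}
\end{quote}
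The reason is arithmetic: modulo $8$, the coefficients of this series detect the perfect squares. We do not determine all fat points that attain the upper bound, and we do not know whether $D_I(t)$ is rational when $n=2$.

Several of our tools come from earlier work. The passage from the inverse system to polynomials vanishing on diagonals is the functional realization of Feigin and Stoyanovsky~\cite{FS}. For $I=\mm^{r+1}$ it leads to an ideal whose generators were found by Li and Li~\cite{LL}, so the first statement above can also be derived from their theorem. Gr\"obner bases of that ideal are due to Haiman and Woo; see the short proof in~\cite{MOY}, whose leading monomials are the model for ours. The arc algebra of $\mm^{r+1}$ also occurs in representation theory~\cite{Tr}, and the dimensions we obtain for it are those of certain affine Demazure modules~\cite{FL}. Our upper bound comes from letting points collide, as in the fusion products of~\cite{FeLo} and in the case $n=1$ in~\cite{AP24}. The comparison of graph polynomials with colorings goes back to Alon and Tarsi~\cite{AT}. The parity obstruction to D-finiteness is adapted from Garrabrant and Pak~\cite{GP}; see~\cite{Bo} for a similar use of it.

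Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} states the results. The inverse systems are computed in Section~\ref{sec:inverse}. Section~\ref{sec:trunc} treats the multiplicities of the truncations, and Section~\ref{sec:counter} treats the counterexample.

\section{Preliminaries}\label{sec:prelim}

We write $\NN=\{0,1,2,\ldots\}$ and $[d]=\{1,\ldots,d\}$.

\begin{notation}[Arcs]
The ring $k[\bx^{(\infty)}]$ is the polynomial ring in the variables $x_i^{(j)}$ with $i\in[n]$ and $j\in\NN$, where $x_i^{(0)}=x_i$. Its subrings $k[\bx^{(<N)}]$ and $k[\bx^{(\leqslant h)}]$ are defined by bounding $j$. Put $x_i(t):=\sum_j x_i^{(j)}t^j$. For an ideal $I\subset k[\bx]$, the ideal $I^{\arc}$ is generated by the coefficients of the series $f(\bx(t))$, $f\in I$.
\end{notation}

\begin{definition}[Inverse system]
For $f,P\in k[\bx^{(\infty)}]$, let $f\bullet P$ be the result of applying to $P$ the operator obtained from $f$ by the substitution $x_i^{(j)}\mapsto\partial/\partial x_i^{(j)}$. The \emph{inverse system} of an ideal $J$ is
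\[
J^\perp:=\{P\mid f\bullet P=0\text{ for all }f\in J\}.
\]
\end{definition}

\begin{notation}[Truncations]
For $N\geqslant1$, let $A_N(I)$ be the image of $k[\bx^{(<N)}]$ in $k[\bx^{(\infty)}]/I^{\arc}$, and let $m_N(I):=\dim A_N(I)$. Thus $D_I(t)=\sum_{h\geqslant0}m_{h+1}(I)t^h$. Setting the variables of positive order to zero shows that $m_1(I)=\dim k[\bx]/I$.

If $I$ is monomial, then $I^{\arc}$ is homogeneous with respect to the \emph{multidegree} $\bd\in\NN^n$, where $d_i$ is the degree in $x_i,x_i',\ldots$ It is also homogeneous with respect to the \emph{weight}, where $x_i^{(j)}$ has weight $j$. We write $A_{N,\bd}(I)$ for the component of $A_N(I)$ of multidegree $\bd$.
\end{notation}

\begin{notation}[Wronskians]
For $z_1,\ldots,z_d\in\bx^{(\infty)}$, put $\Wr(z_1,\ldots,z_d):=\det(z_j^{(i-1)})_{i,j\in[d]}$, where derivatives are taken by the rule $(x_i^{(j)})'=x_i^{(j+1)}$. The Wronskian of the empty set is $1$.
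\end{notation}

\begin{definition}[Graph Wronskians]
A \emph{typed graph} is a simple graph $\Gamma$ on $[d]$ together with a map $c\colon[d]\to[n]$. We call $c(v)$ the \emph{type} of $v$. For $\bu=(u_1,\ldots,u_d)$, define a linear map $\Theta\colon k[\bu]\to k[\bx^{(\infty)}]$ and a polynomial $\Delta_\Gamma$ by
\[
\Theta(\bu^e):=\prod_{v\in[d]}x_{c(v)}^{(e_v)},\qquad
\Delta_\Gamma:=\prod_{\substack{w<v\\ wv\text{ an edge}}}(u_v-u_w).
\]
The \emph{Wronskians of $\Gamma$} are the polynomials $\Theta(\bu^e\Delta_\Gamma)$, $e\in\NN^d$.

For $B\subset[d]$, put $\bx^B:=\prod_{v\in B}x_{c(v)}$. We call $\Gamma$ \emph{admissible} for a monomial ideal $I$ if $\bx^B\notin I$ for every independent set $B$ of $\Gamma$.
\end{definition}

If $\Gamma$ is complete, then $\Delta_\Gamma$ is the Vandermonde determinant, and
\[
\Theta(\bu^e\Delta_\Gamma)=\Wr\bigl(x_{c(1)}^{(e_1)},\ldots,x_{c(d)}^{(e_d)}\bigr).
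\]
Up to sign, disjoint unions of graphs correspond to products. In general, graph Wronskians are one-variable versions of the transvectants of classical invariant theory. Recall that a graph is \emph{chordal} if its vertices can be ordered so that the smaller neighbors of each vertex form a clique.

\begin{definition}[Tower ideals]\label{def:tower}
For each $i\in[n]$, choose integers $0\leqslant p_i<i$ and $r_i\geqslant0$, and a function $f_i\colon\NN\to\NN$ such that $f_i(0)=0$ and the differences $f_i(j)-f_i(j-1)$ are nondecreasing in $j$. For $\alpha\in\NN^n$, put
\[
\ell_0(\alpha):=0,\qquad \ell_i(\alpha):=\alpha_i+f_i(\ell_{p_i}(\alpha)).
\]
The corresponding \emph{tower ideal} is spanned by the monomials $\bx^\alpha$ such that $\ell_i(\alpha)>r_i$ for some $i$. The functions $\ell_i$ are monotone, so this is an $\mm$-primary ideal.
\end{definition}

\begin{example}\label{ex:towers}
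The following are tower ideals, with $p_i=i-1$.
\begin{enumerate}
\item The ideals $\sum_i\langle x_1,\ldots,x_i\rangle^{r_i+1}$, in particular $\mm^{r+1}$. Take $f_i(s)=s$.
\item The weighted fat points $\langle\bx^\alpha\mid\sum_iw_i\alpha_i>r\rangle$, where the weights are positive integers and $w_i$ divides $w_{i-1}$. Take $r_i=\lfloor r/w_i\rfloor$ and, for $i>1$, $f_i(s)=sw_{i-1}/w_i$.
\item The ideals $\langle y^{e_0},xy^{e_1},\ldots,x^ay^{e_a},x^{a+1}\rangle\subset k[x,y]$, where $e_0\geqslant\cdots\geqslant e_a\geqslant1$ is a concave sequence. Take $r_1=a$, $r_2=e_0-1$, and $f_2(s)=e_0-e_s$, extended convexly beyond $s=a$.
\end{enumerate}
A sum of tower ideals in disjoint sets of variables is again a tower ideal.
\end{example}

\section{Main results}\label{sec:main}

The case $r=1$ of the following theorem is the main result of~\cite{AP25}.

\begin{theorem}\label{thm:powers}
For all $n,r\geqslant1$, the inverse system $((\mm^{r+1})^{\arc})^\perp$ is spanned by the products $\Wr(S_1)\cdots\Wr(S_r)$, where $S_1,\ldots,S_r$ range over the finite, possibly empty, subsets of $\bx^{(\infty)}$.
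\end{theorem}

Every $\mm$-primary ideal $I$ contains some $\mm^{r+1}$. Hence the inverse system of the arcs of any fat point consists of polynomials of bounded degree in Wronskians. For tower ideals we determine it exactly.

\begin{theorem}\label{thm:tower}
For every tower ideal $I$, the inverse system $(I^{\arc})^\perp$ is spanned by the Wronskians of the typed graphs admissible for $I$. Chordal graphs suffice.
\end{theorem}

\begin{example}
Let $I=\langle x^2,xy,y^3\rangle$. A path with three vertices of types $y,x,y$ is admissible for $I$. Its Wronskian with $e=0$ is, up to sign,
\[
P=x(y')^2-2x'yy'+x''y^2 .
\]
For instance, $(xy'+x'y)\bullet P=2y'-2y'=0$ and $(xy''+x'y'+x''y)\bullet P=-2y+2y=0$.
\end{example}

Theorem~\ref{thm:tower} does not hold for all monomial ideals; see Remark~\ref{rem:fail}. We turn to the Poincar\'e-type series.

\begin{theorem}\label{thm:dim}
Let $I$ be a tower ideal of multiplicity $m$, and let $H(\bs):=\sum_{\bx^\alpha\notin I}\bs^\alpha$. Then $\sum_{\bd}\dim A_{N,\bd}(I)\,\bs^{\bd}=H(\bs)^N$ for every $N\geqslant1$. In particular, $D_I(t)=m/(1-mt)$, and
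\[
\dim k[\bx^{(\leqslant h)}]/\bigl((\mm^{r+1})^{\arc}\cap k[\bx^{(\leqslant h)}]\bigr)=\binom{n+r}{n}^{h+1}.
\]
\end{theorem}

These values are the largest possible among all fat points, monomial or not.

\begin{theorem}\label{thm:bound}
Let $I$ be any $\mm$-primary ideal, of multiplicity $m$. Then
\[
m_{M+N}(I)\leqslant m_M(I)\,m_N(I)\qquad\text{for all }M,N\geqslant1.
\]
Consequently $m_N(I)\leqslant m^N$ and the limit $\lim_N m_N(I)^{1/N}$ exists. This limit equals $m$ if and only if $D_I(t)=m/(1-mt)$.
\end{theorem}

A power series is \emph{D-finite} if it satisfies a nonzero linear differential equation with polynomial coefficients. Rational and algebraic series are D-finite.

\begin{theorem}\label{thm:counter}
Let $I_*\subset k[x_{ij},y_{ij}\mid i,j\in[3]]$ be generated by the monomials
\[
x_{ij}x_{il},\qquad x_{ij}x_{lj},\qquad y_{ij}^2,\qquad y_{ij}x_{il}\qquad(i,j,l\in[3]),
\]
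with the two monomials $y_{11}x_{11}$ and $y_{22}x_{22}$ omitted. Then $D_{I_*}(t)$ is not D-finite. In particular, it is not rational.
\end{theorem}

\section{Proof of Theorems~\ref{thm:powers} and~\ref{thm:tower}}\label{sec:inverse}

In this section $I$ is an $\mm$-primary monomial ideal. We work in one multidegree at a time.

\begin{notation}\label{not:setup}
Fix $\bd\in\NN^n$ and put $d:=\sum_id_i$. Let $c\colon[d]\to[n]$ be the nondecreasing map taking each value $i$ exactly $d_i$ times. Let $\mathfrak S$ be the group of permutations of $[d]$ that preserve $c$.

Let $\cV\subset k[\bu]$ be the ideal of the polynomials that vanish on the subspace
\[
\{u_v=u_w\text{ for all }v,w\in B\}
\]
for every $B\subset[d]$ with $\bx^B\in I$. It is homogeneous and $\mathfrak S$-stable. Finally, put $R_N:=k[\bu]/\langle u_1^N,\ldots,u_d^N\rangle$.
\end{notation}

\begin{lemma}\label{lem:symbol}
\begin{enumerate}
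\item The component of $(I^{\arc})^\perp$ of multidegree $\bd$ is $\Theta(\cV)$.
\item The dimension of $A_{N,\bd}(I)$ equals that of the image of $\cV^{\mathfrak S}$ in $R_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the \emph{symbol} of a polynomial $P$ of multidegree $\bd$ by
\[
\widehat P:=\bigl(x_{c(1)}(u_1)\cdots x_{c(d)}(u_d)\bigr)\bullet P=\sum_{e\in\NN^d}\bigl(\Theta(\bu^e)\bullet P\bigr)\bu^e .
\]
Checking on monomials gives $\widehat{\Theta(F)}=\sum_{\sigma\in\mathfrak S}\sigma F$. Hence $P\mapsto\widehat P$ is an isomorphism onto $k[\bu]^{\mathfrak S}$, with inverse $\Theta/|\mathfrak S|$.

We have $P\in(I^{\arc})^\perp$ if and only if $\bx(t)^\alpha\bullet P=0$ for all $\bx^\alpha\in I$. This condition is vacuous unless $\bx^\alpha=\bx^B$ for some $B\subset[d]$. In that case, the symbol of $\bx(t)^\alpha\bullet P$, in the variables $u_v$ with $v\notin B$, is obtained from $\widehat P$ by setting $u_v=t$ for all $v\in B$. Thus $P\in(I^{\arc})^\perp$ if and only if $\widehat P\in\cV$. Since $\Theta(\cV)=\Theta(\cV^{\mathfrak S})$ by averaging, this proves (1).

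The polynomials of a fixed multidegree and weight form a finite-dimensional space, on which $\bullet$ is a perfect pairing. In this space, the components of $I^{\arc}$ and $(I^{\arc})^\perp$ are orthogonal complements. So $\dim A_{N,\bd}(I)$ is the rank of the pairing between the component of $(I^{\arc})^\perp$ of multidegree $\bd$ and the monomials $\Theta(\bu^e)$ with all $e_v<N$. The values of this pairing at $P$ are the coefficients of the image of $\widehat P$ in $R_N$. This proves (2).
\end{proof}

We will bound the image of $\cV$ in $R_N$ from both sides by the size of the following set.

\begin{definition}
A coloring $\phi\colon[d]\to[N]$ is \emph{good} if $\bx^{\phi^{-1}(a)}\notin I$ for every color $a\in[N]$. We denote the set of good colorings by $\cC_N$, and regard it as a subset of the grid $[N]^d\subset k^d$.
\end{definition}

\begin{lemma}\label{lem:grid}
If homogeneous polynomials $F_1,\ldots,F_s\in\cV$ are linearly independent in $R_N$, then their restrictions to $\cC_N$ are linearly independent. In particular, the image of $\cV$ in $R_N$ has dimension at most $|\cC_N|$.
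\end{lemma}

\begin{proof}
Suppose that a nontrivial linear combination $F$ of the $F_j$ vanishes on $\cC_N$. Elements of $\cV$ vanish at all the other points of the grid, so $F$ vanishes on $[N]^d$. Hence $F$ reduces to zero modulo the polynomials $(u_v-1)\cdots(u_v-N)$, $v\in[d]$.

This reduction fixes the monomials with all exponents less than $N$, and lowers the degree of every other monomial. Therefore the top-degree component of $F$ is zero in $R_N$. But that component is itself a nontrivial linear combination of the $F_j$, a contradiction.
\end{proof}

For the lower bound we use the lexicographic order with $u_d>\cdots>u_1$. The exponent of $u_v$ in the leading monomial of $\Delta_\Gamma$ is the number of neighbors of $v$ smaller than $v$.

\begin{proposition}\label{prop:key}
Let $I$ be a tower ideal. There is an injective map $\phi\mapsto e(\phi)$ from $\cC_N$ to $\{0,\ldots,N-1\}^d$ with the following property. For every $\phi\in\cC_N$ there is an admissible chordal graph $\Gamma_\phi$ on $[d]$, typed by $c$, such that the leading monomial of $\Delta_{\Gamma_\phi}$ divides $\bu^{e(\phi)}$.

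If $I=\mm^{r+1}$, then $\Gamma_\phi$ can be taken to be a disjoint union of at most $r$ complete graphs.
\end{proposition}

\begin{proof}
For $B\subset[d]$, write $\ell_i(B):=\ell_i(\alpha)$, where $\bx^B=\bx^\alpha$. Fix $\phi\in\cC_N$ and put $B_a:=\phi^{-1}(a)$.

\emph{The vector $e(\phi)$.} For a vertex $v$ and a color $a$, put
\[
\eta_v(a):=\ell_{c(v)}(B_a\cap[v-1]).
\]
List the colors in decreasing order of $\eta_v$, breaking ties by the usual order on $[N]$. Let $e_v$ be the number of colors that precede $\phi(v)$ in this list. The list depends only on $\phi(1),\ldots,\phi(v-1)$, so the values of $\phi$ can be recovered one by one from $e(\phi):=(e_1,\ldots,e_d)$. Thus the map is injective.

\emph{The graph.} We construct left-justified arrays $T_0,\ldots,T_n$ whose rows are indexed by the colors. Row $a$ of $T_i$ will consist of $\ell_i(B_a)$ entries, all of them vertices in $B_a$ of type at most $i$. The array $T_0$ is empty. We obtain $T_i$ from $T_{p_i}$ in two steps:
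\begin{enumerate}
\item[(a)] replace the $j$-th column by $f_i(j)-f_i(j-1)$ consecutive copies of it, for every $j$;
\item[(b)] append to each row $a$ the vertices of $B_a$ of type $i$, in increasing order.
\end{enumerate}
After step (a), row $a$ has length $f_i(\ell_{p_i}(B_a))$. After step (b) it has length $\ell_i(B_a)$, as required. Since $\phi$ is good, $T_i$ has at most $r_i$ nonempty columns. Join two distinct vertices in $\Gamma_\phi$ if they occur in a common column of some $T_i$.

\emph{The leading monomial.} Let $w<v$ occur in a common column of $T_i$. If $i>c(v)$, then both entries come from step (a), because $c(w)\leqslant c(v)$. So $w$ and $v$ occur in a common column of $T_{p_i}$. Repeating this argument, we find that they occur in a common column of $T_{c(v)}$.

In row $a$ of $T_{c(v)}$, the entries smaller than $v$ are exactly the first $\eta_v(a)$ entries. The vertex $v$ occurs once in $T_{c(v)}$, in column $\eta_v(\phi(v))+1$. Hence the smaller neighbors of $v$ lie in this column, in distinct rows $a$ with $\eta_v(a)>\eta_v(\phi(v))$. There are therefore at most $e_v$ of them, which gives the divisibility. They also form a clique, so $\Gamma_\phi$ is chordal.

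\emph{Admissibility.} Let $B$ be an independent set, and let $t_i$ be the number of columns of $T_i$ that meet $B$. We show by induction that $t_i\geqslant\ell_i(B)$. This is clear for $i=0$.

Let $i\geqslant1$, and let $J$ be the set of indices of the columns of $T_{p_i}$ that meet $B$. Step (a) produces
\[
\sum_{j\in J}\bigl(f_i(j)-f_i(j-1)\bigr)\geqslant f_i(|J|)\geqslant f_i(\ell_{p_i}(B))
\]
columns that meet $B$. The first inequality holds because the differences of $f_i$ are nondecreasing, and the second by induction. Since $B$ is independent, its vertices of type $i$ lie in pairwise distinct columns of $T_i$, none of which has been counted so far. Hence $t_i\geqslant\ell_i(B)$.

It follows that $\ell_i(B)\leqslant t_i\leqslant r_i$ for all $i$, that is, $\bx^B\notin I$.

Finally, present $I=\mm^{r+1}$ as in Example~\ref{ex:towers}(1). Then row $a$ of $T_n$ lists $B_a$ in increasing order, and row $a$ of every $T_i$ is an initial segment of it. So $\Gamma_\phi$ is the disjoint union of the complete graphs on the columns of $T_n$, of which there are at most $r$.
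\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Let $\Gamma$ be admissible. After renumbering its vertices, which changes its Wronskians only by signs, we may assume that its types are as in Notation~\ref{not:setup}. Every set $B$ with $\bx^B\in I$ contains an edge of $\Gamma$, so $\Delta_\Gamma\in\cV$. By Lemma~\ref{lem:symbol}, the Wronskians of $\Gamma$ belong to $(I^{\arc})^\perp$.

Conversely, let $\mathcal J\subset\cV$ be the ideal generated by the polynomials $\Delta_{\Gamma_\phi}$, for all $N$ and all $\phi\in\cC_N$. Fix $N$. By Proposition~\ref{prop:key}, $\mathcal J$ contains polynomials with the leading monomials $\bu^{e(\phi)}$, $\phi\in\cC_N$. These monomials are distinct and have all exponents less than $N$, so the polynomials are linearly independent in $R_N$. Together with Lemma~\ref{lem:grid}, this gives
\begin{equation}\label{eq:count}
\dim(\text{image of }\mathcal J\text{ in }R_N)=\dim(\text{image of }\cV\text{ in }R_N)=|\cC_N|.
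\end{equation}
Hence $\cV\subset\mathcal J+\langle u_1^N,\ldots,u_d^N\rangle$ for every $N$. All these ideals are homogeneous, so $\cV$ and $\mathcal J$ agree in degrees less than $N$. As $N$ is arbitrary, $\cV=\mathcal J$. By Lemma~\ref{lem:symbol}, the component of $(I^{\arc})^\perp$ of multidegree $\bd$ is spanned by the Wronskians of the graphs $\Gamma_\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
A disjoint union of at most $r$ complete graphs is admissible for $\mm^{r+1}$, whatever the types. By Proposition~\ref{prop:key}, the graphs $\Gamma_\phi$ in the preceding proof are of this form. The nonzero Wronskians of such unions are, up to sign, the products in the statement.
\end{proof}

\begin{remark}\label{rem:fail}
Graph Wronskians do not suffice for all monomial ideals. Take
\[
I=\langle x_1^2,\ldots,x_6^2\rangle+\langle x_1,x_2\rangle\langle x_3,x_4\rangle\langle x_5,x_6\rangle,\qquad\bd=(1,\ldots,1).
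\]
Here $\Theta$ is injective. The determinant of the coefficient matrix of the three quadratics $(t-u_{2i-1})(t-u_{2i})$, $i\in[3]$, is a nonzero cubic form. It vanishes when the quadratics have a common root, so it lies in $\cV$.

On the other hand, if $\bu^e\Delta_\Gamma\in\cV$, then each of the eight triples in $\{1,2\}\times\{3,4\}\times\{5,6\}$ contains an edge of $\Gamma$. An edge lies in at most two of these triples, so $\deg\Delta_\Gamma\geqslant4$. Thus $(I^{\arc})^\perp$ is not spanned by the graph Wronskians that it contains.
\end{remark}

\section{Multiplicities of the truncations}\label{sec:trunc}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Fix $\bd$ and $N$, and choose a graded $\mathfrak S$-stable complement $E$ to $\cV\cap\langle u_1^N,\ldots,u_d^N\rangle$ in $\cV$. By~\eqref{eq:count}, we have $\dim E=|\cC_N|$. By Lemma~\ref{lem:grid}, restriction to $\cC_N$ is injective on $E$. So it is an $\mathfrak S$-equivariant isomorphism from $E$ to the space of functions on $\cC_N$.

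By Lemma~\ref{lem:symbol}, $\dim A_{N,\bd}(I)=\dim E^{\mathfrak S}$, and this is the number of $\mathfrak S$-orbits in $\cC_N$. The orbit of $\phi$ is determined by the tuple $(\bx^{\phi^{-1}(1)},\ldots,\bx^{\phi^{-1}(N)})$. Thus the orbits correspond to the $N$-tuples of monomials outside $I$ with product $\bx^{\bd}$. Their number is the coefficient of $\bs^{\bd}$ in $H(\bs)^N$. Setting $\bs=(1,\ldots,1)$ gives $m_N(I)=m^N$.
\end{proof}

For an arbitrary fat point, we expand the universal arc at two points and let the points collide.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $A:=k[\bx^{(\infty)}]/I^{\arc}$ and $K:=k(\!(t)\!)$. Define elements $y_{i,j}\in A[\![t]\!]$ by $x_i(t+s)=\sum_jy_{i,j}s^j$, that is,
\[
y_{i,j}=\sum_{l\geqslant j}\binom lj x_i^{(l)}t^{l-j}.
\]
We have $f(\bx(t+s))=0$ for all $f\in I$. Hence $x_i^{(j)}\mapsto y_{i,j}$ defines a homomorphism of $k$-algebras $A\to A[\![t]\!]$.

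Let $Q$ be the $K$-subalgebra of $A[\![t]\!][t^{-1}]$ generated by the $x_i^{(j)}$ with $j<M$ and the $y_{i,j}$ with $j<N$. It is a quotient of $K\otimes_kA_M(I)\otimes_kA_N(I)$. In particular, all the numbers $m_N(I)$ will be finite by induction, once we show that
\begin{equation}\label{eq:Q}
m_{M+N}(I)\leqslant\dim_KQ,
\end{equation}
and \eqref{eq:Q} also gives the required inequality.

For $0\leqslant j<N$, the algebra $Q$ contains
\[
t^{j-M}\Bigl(y_{i,j}-\sum_{j\leqslant l<M}\binom lj x_i^{(l)}t^{l-j}\Bigr)=\sum_{l\geqslant0}\binom{M+l}{j}x_i^{(M+l)}t^l .
\]
The matrix $\bigl(\binom{M+l}{j}\bigr)_{0\leqslant j,l<N}$ is invertible, since it consists of the values of polynomials of degrees $0,\ldots,N-1$ at $N$ distinct points. So for each $l<N$, the algebra $Q$ contains a series $x_i^{(M+l)}t^l+O(t^N)$, and hence a series $x_i^{(M+l)}+O(t)$. It follows that every element of $A_{M+N}(I)$ is the constant term of an element of $Q\cap A[\![t]\!]$.

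Power series with $k$-linearly independent constant terms are $K$-linearly independent. Indeed, a nontrivial relation can be scaled so that its coefficients lie in $k[\![t]\!]$ and are not all divisible by $t$, and then we can set $t=0$. This proves~\eqref{eq:Q}.

Since $m_1(I)=m$, we obtain $m_N(I)\leqslant m^N$. By Fekete's lemma, $m_N(I)^{1/N}$ converges to its infimum. This infimum is $m$ exactly when $m_N(I)=m^N$ for all $N$.
\end{proof}

\section{A Poincar\'e-type series that is not D-finite}\label{sec:counter}

We prove Theorem~\ref{thm:counter} by computing $m_N(I_*)$ modulo $8$. The variables $x_{ij}$ will encode the monomials of the $N$-th power of a $3\times3$ determinant. The variables $y_{ij}$ will weight the multidegrees by powers of $2$, so that only a few families of them remain visible.

\begin{notation}
For a simple graph $G$ on $[n]$, let $I_G$ be generated by all the squares $x_i^2$ and the products $x_ix_j$ over the edges $ij$ of $G$. Fix $N$ and $\bd$, keep Notation~\ref{not:setup}, and put $\Lambda:=k[\bu]^{\mathfrak S}$. Let $\Delta_i$ be the Vandermonde determinant in the variables $u_v$ of type $i$, and put
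\[
\Phi:=\prod_{i\in[n]}\Delta_i^2\prod_{\substack{w<v\\ c(w)c(v)\text{ an edge of }G}}(u_v-u_w)\in\Lambda .
\]
For $g\in\Lambda$, let $\lambda(g)$ be the coefficient of $(u_1\cdots u_d)^{N-1}$ in $\Phi g$. For a clique $C$ of $G$, put $d_C:=\sum_{i\in C}d_i$.
\end{notation}

\begin{lemma}\label{lem:form}
The radical of the bilinear form $\lambda(gg')$ on $\Lambda$ is the ideal $\mathfrak r:=\{g\mid\Phi g=0\text{ in }R_N\}$, and
\[
\dim A_{N,\bd}(I_G)=\dim\Lambda/\mathfrak r .
\]
This dimension is zero if $d_C>N$ for some clique $C$.
\end{lemma}

\begin{proof}
The ideal $\cV$ is generated by the product of the differences $u_v-u_w$, $w<v$, for which $c(w)$ and $c(v)$ are equal or adjacent. This product is alternating in the variables of each type. Its invariant multiples therefore have an additional factor $\prod_i\Delta_i$, and $\cV^{\mathfrak S}=\Phi\Lambda$. The dimension formula now follows from Lemma~\ref{lem:symbol}.

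We have $\Phi g\neq0$ in $R_N$ if and only if $(u_1\cdots u_d)^{N-1}$ occurs in $\Phi gg'$ for some $g'\in k[\bu]$. Averaging over $\mathfrak S$, we may take $g'\in\Lambda$. This identifies the radical.

Finally, $\Phi$ is divisible by the Vandermonde determinant in the $d_C$ variables whose types lie in $C$. That determinant is zero in $R_N$ if $d_C>N$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $G'$ be obtained from $G$ by adding a vertex whose set of neighbors is a clique $C$. If $d_C\leqslant N$, then, for every $b\in\NN$,
\[
\dim A_{N,(\bd,b)}(I_{G'})=\binom{N-d_C}{b}\dim A_{N,\bd}(I_G).
\]
\end{lemma}

\begin{proof}
Put $L:=N-d_C$, $\overline\Lambda:=\Lambda/\mathfrak r$, and $q(z):=\prod_{c(v)\in C}(z-u_v)\in\Lambda[z]$. We may assume that $\overline\Lambda\ne0$, since otherwise $\Phi=0$ in $R_N$ and both sides vanish.

Divide with remainder: $z^N=q\tilde q+\rho$, where $\tilde q$ is monic of degree $L$ and $\deg\rho<d_C$. Then $\rho(u_v)=u_v^N$ whenever $c(v)\in C$. By Cramer's rule, each coefficient of $\rho$, multiplied by the Vandermonde determinant in these $u_v$, is zero in $R_N$. This determinant divides $\Phi$, so the coefficients of $\rho$ lie in $\mathfrak r$. Thus $z^N=q\tilde q$ in $\overline\Lambda[z]$.

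For $g,g'\in\overline\Lambda[z]$, let $\langle g,g'\rangle\in\overline\Lambda$ be the coefficient of $z^{N-1}$ in $qgg'$. This form vanishes on the multiples of $\tilde q$, so it descends to the free $\overline\Lambda$-module $U:=\overline\Lambda[z]/\langle\tilde q\rangle$ of rank $L$. We have $\langle z^i,z^j\rangle=0$ for $i+j<L-1$, and $\langle z^i,z^j\rangle=1$ for $i+j=L-1$. Hence the form is unimodular on $U$.

Now apply Lemma~\ref{lem:form} to $G'$, calling the new variables $z_1,\ldots,z_b$. The polynomial $\Phi$ is replaced by $\pm\Phi\,\Delta(z_1,\ldots,z_b)^2\prod_jq(z_j)$, where $\Delta$ is the Vandermonde determinant. The ring $\Lambda$ is replaced by the ring of symmetric polynomials in $z_1,\ldots,z_b$ over $\Lambda$. Multiplication by $\Delta$ identifies this ring with the module of alternating polynomials. The latter is $\bigwedge^b_\Lambda\Lambda[z]$, via $g_1\wedge\cdots\wedge g_b\mapsto\det(g_i(z_j))$. Expanding the two determinants shows that the bilinear form of Lemma~\ref{lem:form} for $G'$ becomes
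\[
(g_1\wedge\cdots\wedge g_b,\;g'_1\wedge\cdots\wedge g'_b)\longmapsto\pm\,b!\,\lambda\bigl(\det(\langle g_i,g'_j\rangle)\bigr).
\]
It factors through $\bigwedge^b_{\overline\Lambda}U$, which is a free $\overline\Lambda$-module of rank $\binom Lb$. The determinant form on this module is unimodular, and $\lambda(gg')$ is nondegenerate on $\overline\Lambda$. So the displayed form has rank $\binom Lb\dim\overline\Lambda$.
\end{proof}

Let $G_0$ be the graph on $[3]\times[3]$ in which two cells are adjacent if they lie in the same row or the same column. Its multidegrees are $3\times3$ matrices $\bd=(d_{ij})$. Let $\bs=(s_{ij})$ be a $3\times3$ matrix of indeterminates. The next lemma is a version of the known relation between signed counts of Latin squares and powers of the determinant (see, for example,~\cite{Gl}).

\begin{lemma}\label{lem:det}
Let $N\geqslant2$, and suppose that all row sums of $\bd$ equal $N$. Then $\dim A_{N,\bd}(I_{G_0})$ is $1$ if the monomial $\bs^{\bd}$ occurs in $(\det\bs)^N$, and is $0$ otherwise.
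\end{lemma}

\begin{proof}
If some column sum exceeds $N$, then the dimension is zero by Lemma~\ref{lem:form}, and the monomial does not occur. So assume that all column sums equal $N$.

Up to sign, $\Phi$ is then a product of six Vandermonde determinants in $N$ variables, one for each row and each column. Its degree is $3N(N-1)=d(N-1)$, which is the top degree of $R_N$. Hence the dimension is $1$ if $\lambda(1)\neq0$, and is $0$ otherwise.

Define two $3N\times3N$ matrices $X$ and $Y$, with rows indexed by the pairs $(i,a)\in[3]\times\{0,\ldots,N-1\}$ and columns indexed by $v\in[d]$. The entry of $X$ at $((i,a),v)$ is $u_v^a$ if the cell $c(v)$ lies in row $i$, and is zero otherwise. The matrix $Y$ is defined in the same way using columns. Then
\[
\Phi=\pm\det X\det Y=\pm\det(XY^{\mathsf T}),\qquad (XY^{\mathsf T})_{(i,a),(j,b)}=\sum_{c(v)=(i,j)}u_v^{a+b}.
\]
Each term in the expansion of $\det(XY^{\mathsf T})$ is a signed product of $3N$ factors $u_v^{a+b}$. Since $N\geqslant2$, the product equals $(u_1\cdots u_d)^{N-1}$ exactly when each $v$ is used once and $a+b=N-1$ in every factor. The underlying permutation must then use $d_{ij}$ entries of the block $(i,j)$, all on the antidiagonal of that block. For each such permutation there are $\prod_{i,j}d_{ij}!$ ways to choose the vertices.

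Therefore $\lambda(1)$ is $\pm\prod_{i,j}d_{ij}!$ times the coefficient of $\bs^{\bd}$ in $\det(\bs\otimes J)$, where $J$ is the antidiagonal permutation matrix of size $N$. It remains to note that $\det(\bs\otimes J)=\pm(\det\bs)^N$.
\end{proof}

\begin{proposition}\label{prop:mod8}
Let $\tau(N)$ be the number of positive divisors of $N$, and define integers $\kappa_N$ by
\[
\sum_{N\geqslant0}\kappa_Nt^N=\frac{1-4t^3}{(1-t)^3(1-2t)^2(1-4t)} .
\]
Then $m_N(I_*)\equiv\kappa_N-4\tau(N+1)\pmod 8$ for every $N\geqslant2$.
\end{proposition}

\begin{proof}
We have $I_*=I_G$, where $G$ is obtained from $G_0$ by adding nine pairwise nonadjacent vertices $y_{ij}$. The neighbors of $y_{ij}$ are the cells of row $i$, except that the cell $(1,1)$ is omitted for $y_{11}$ and the cell $(2,2)$ is omitted for $y_{22}$. Each of these neighborhoods is a clique $C$. By Lemma~\ref{lem:cone}, summing over the degree in the corresponding variable contributes a factor $2^{N-d_C}$. Hence
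\[
m_N(I_*)=\sum_{\bd}8^{\,3N-\sum_{i,j}d_{ij}}\;2^{\,d_{11}+d_{22}}\dim A_{N,\bd}(I_{G_0}).
\]
Here $\bd$ ranges over the matrices with all row sums at most $N$, since the others contribute nothing by Lemma~\ref{lem:form}. Modulo $8$, only the matrices with all row sums equal to $N$ remain. Assign to $\bs^{\bd}$ the \emph{mass} $2^{d_{11}+d_{22}}$. By Lemma~\ref{lem:det}, $m_N(I_*)$ is congruent modulo $8$ to the total mass of the monomials that occur in $(\det\bs)^N$.

Write $\det\bs=\pi_1+\pi_2+\pi_3-\sigma_1-\sigma_2-\sigma_3$, where
\begin{align*}
\pi_1&=s_{11}s_{22}s_{33},&\pi_2&=s_{12}s_{23}s_{31},&\pi_3&=s_{13}s_{21}s_{32},\\
\sigma_1&=s_{11}s_{23}s_{32},&\sigma_2&=s_{13}s_{22}s_{31},&\sigma_3&=s_{12}s_{21}s_{33}.
\end{align*}
The masses of these six monomials are $4,1,1$ and $2,2,1$. Each pair $\pi_i,\sigma_j$ shares exactly one variable, so the exponents of the nine variables in $\prod_i\pi_i^{\alpha_i}\prod_j\sigma_j^{\beta_j}$ are the sums $\alpha_i+\beta_j$. Two such products therefore coincide exactly when their exponent vectors $(\alpha,\beta)$ differ by a multiple of $(1,1,1,-1,-1,-1)$. In particular, each product has a unique representation with $\min_i\alpha_i=0$. It follows that $\kappa_N$ is the total mass of the distinct monomials that are products of $N$ of these six factors.

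We must subtract the mass of those products that cancel in $(\det\bs)^N$. Such a product has at least two representations, so it has one with all $\alpha_i\geqslant1$. Its mass is then divisible by $8$, unless that representation has $\alpha_1=1$ and $\beta_1=\beta_2=0$. In this remaining case the mass is $4$, and there are exactly two representations:
\[
\pi_1\pi_2^a\pi_3^b\sigma_3^e=\pi_2^{a-1}\pi_3^{b-1}\sigma_1\sigma_2\sigma_3^{e+1},\qquad a,b\geqslant1,\quad e\geqslant0,\quad 1+a+b+e=N.
\]
The coefficient of this monomial in $(\det\bs)^N$ is
\[
(-1)^eN!\left(\frac1{a!\,b!\,e!}-\frac1{(a-1)!\,(b-1)!\,(e+1)!}\right)=\frac{(-1)^eN!}{a!\,b!\,(e+1)!}\,(e+1-ab).
\]
It vanishes if and only if $e+1=ab$, that is, if and only if $N+1=(a+1)(b+1)$. There are $\tau(N+1)-2$ such pairs $a,b\geqslant1$. Hence $m_N(I_*)\equiv\kappa_N-4(\tau(N+1)-2)\pmod8$.
\end{proof}

A series is D-finite if and only if its coefficients are \emph{P-recursive}, that is, satisfy a nonzero linear recurrence with polynomial coefficients. P-recursive sequences are closed under shifts, linear combinations, and restriction to arithmetic progressions (see~\cite[Section~6.4]{St}).

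\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For $j\geqslant1$, put $b_j:=(\kappa_{8j}-m_{8j}(I_*))/4$. By Proposition~\ref{prop:mod8}, $b_j$ is an integer congruent to $\tau(8j+1)$ modulo $2$. So $b_j$ is odd exactly when $8j+1$ is a square, that is, when $j$ is a triangular number.

Suppose that $D_{I_*}(t)$ is D-finite. Then $(b_j)$ is P-recursive. Since it is a sequence of integers, there are $q_0,\ldots,q_s\in\mathbb Z[j]$, not all zero, such that
\begin{equation}\label{eq:rec}
\sum_{i=0}^sq_i(j)\,b_{j+i}=0\qquad\text{for all large }j.
\end{equation}
Choose an integer $j_0$ at which some $q_i$ is nonzero. Let $2^\nu$ be the largest power of $2$ dividing all the $q_i(j_0)$, and choose $i_0$ with $2^{\nu+1}\nmid q_{i_0}(j_0)$.

Every integer congruent to $1$ modulo $8$ is a square modulo each power of $2$. So there are arbitrarily large odd integers $z$ with $z^2\equiv8(j_0+i_0)+1\pmod{2^{\nu+4}}$. The triangular number $T=(z^2-1)/8$ then satisfies $T\equiv j_0+i_0\pmod{2^{\nu+1}}$. For large $z$, no other triangular number lies within distance $s$ of $T$.

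Set $j=T-i_0$ in~\eqref{eq:rec}. Then $q_i(j)\equiv q_i(j_0)\pmod{2^{\nu+1}}$ for all $i$, and $b_{j+i}$ is odd only for $i=i_0$. Thus exactly one term of~\eqref{eq:rec} is not divisible by $2^{\nu+1}$. This is a contradiction.
\end{proof}

\end{document}
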